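\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\kk}[1]{[\![#1]\!]}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[The assembly isomorphism for projective $K$-cycles]
{A short proof of the assembly isomorphism for projective $K$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Deeley and Goffeng that projective
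$K$-homology agrees with analytic twisted $K$-homology for a principal
$PU(n)$-bundle over a finite $CW$-complex. Surjectivity and injectivity both
follow from one lemma about extending a bundle over a handle. Since the twist
is trivial on a handle, that lemma comes down to ordinary Bott periodicity. No
duality theorem, Thom isomorphism or push-forward in $K$-theory is invoked,
and the untwisted case of the theorem is not assumed.
\end{abstract}
\maketitle

\section*{Introduction}

The index of a twisted Dirac operator vanishes if the manifold bounds and the
coefficient bundle extends. The geometric model of $K$-homology of
Baum-Douglas \cite{BD} rests on a converse: up to direct sums and vector
bundle modification, bordism is the only reason for the class of a Dirac
operator to vanish. In order to place the fractional index of
Mathai-Melrose-Singer \cite{MMS} in this picture, Deeley-Goffeng \cite{DG}
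replaced the coefficient bundles by projective bundles. They obtained a group
$K^{proj}_*(P)$ for each twist $P\to X$, with an assembly mapping $\mu$ to
analytic twisted $K$-homology. Their main theorem states that $\mu$ is an
isomorphism when $P$ is a principal $PU(n)$-bundle and $X$ is a finite
$CW$-complex.

Theorems of this kind are usually proved in one of two ways. The first is to
compare homology theories. In the untwisted case, Baum-Higson-Schick
\cite{BHS} build an auxiliary homology theory out of framed bordism for this
purpose. A recent equivariant version for Azumaya bundles
\cite[Theorem 7.1]{DGL} uses long exact sequences for the geometric groups.
The second way, due to Baum, Oyono-Oyono, Schick and Walter \cite{BOSW}
following Jakob \cite{Jakob}, is to construct an inverse of $\mu$. This is the
method of \cite{DG}, where it is noted that it also applies to the cycles of
\cite{BCW}. It requires twisted Poincar\'e duality in $KK$-theory
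\cite{EEK,Tu}, and the twisted Thom isomorphism and push-forwards \cite{CW}
together with their compatibility with duality. It also requires a bordism
that compares a cycle with its push-forward \cite[Theorem 4.1]{BOSW}.

The aim of this note is to prove the theorem without either apparatus. We show
that a $K$-homology class of a spin$^c$-manifold that is represented by a
twisted Dirac operator away from a handle is so represented everywhere, by
extending the coefficients (Lemma \ref{handle}). On a closed manifold this
gives surjectivity. On a manifold with boundary $W$ it shows that coefficients
on $\partial W$ extend to $W$ as soon as their Dirac class vanishes in $W$.
For injectivity, we embed a cycle over a manifold $N$ into the equator of
$N\times S^l$ and take $W$ to be the complement of a tube around it. Sliding
the cycle to the north pole shows that the Dirac class in question is the
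image of its assembly. If the assembly vanishes, $W$ is therefore a null
bordism. The analytic input is listed in Subsection \ref{analytic} and
consists of basic properties of $K$-homology and of the Dirac class.

Let us say what is borrowed. The retraction of a manifold onto $X$ is taken
from \cite{BOSW,DG}. Using the complement of a tube as a bordism is an old
idea; the closest instance is the treatment of a point by Baum-van Erp
\cite{BvE}. That a trivial cycle bounds after a modification by a normal
bundle is known from \cite{Jakob,Raven}. Proposition \ref{extension} is a form
of Poincar\'e-Lefschetz duality and is not new as a statement, and induction
over handles is a classical route to duality in ordinary homology
\cite[\S 7]{Milnor}. The simplification lies in proving just this extension
property, by hand, and applying it directly to the complement of the tube.

The note is organized as follows. Section \ref{secbundles} recalls the
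standard material and proves the extension property. Section \ref{seccycles}
recalls the projective cycles and proves the theorem.

\section{Projective bundles and their Dirac classes}
\label{secbundles}

\subsection{Projective bundles as modules}

All spaces are second countable, locally compact and Hausdorff. A principal
$PU(n)$-bundle $P\to Y$ determines an Azumaya bundle $\A=\A(P)$ with fiber
$M_n(\C)$. By an \emph{$\A$-module} we mean a Hermitian vector bundle of
bounded rank with a fiberwise unital left $*$-action of $\A$. If $\A$ is
trivialized, the modules are the bundles $\C^n\otimes F$ with $F$ an ordinary
vector bundle. In particular, the pullback of a module to $P$ has the form
$\C^n\otimes F$ with $F$ an $SU(n)$-equivariant bundle. This identifies
modules with the projective bundles of \cite{DG}.\footnote{We fix conventions
so that projective bundles give left modules, as is needed for cap products to
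take values in the $K$-homology of $C_0(Y,\A)$. The other convention replaces
$\A$ by $\A^{op}$ throughout.}

We write $K^0(Y,\A)$ for the Grothendieck group of $\A$-modules, with no
support condition. A module $E$ is a summand of $\A\otimes E$. Over a manifold
it is hence a summand of some $\A^m$, so every class has the form
$[E]-[\A^m]$. As for vector bundles, Azumaya bundles and their modules over
$Y\times[0,1]$ are pulled back from $Y$, up to isomorphism. Restrictions and
evident pullbacks of $\A$ are again denoted by $\A$.

\subsection{Analytic $K$-homology}
\label{analytic}

Set $K_*(Y,\A):=KK_*(C_0(Y,\A),\C)$, graded by $\Z/2\Z$. A $d$-dimensional
spin$^c$-manifold $U$ without boundary, compact or not, has a Dirac class
$[U]\in KK_d(C_0(U),\C)$. For an $\A$-module $E$, the bimodule $C_0(U,E)$ with
the zero operator defines a class $\kk{E}\in KK_0(C_0(U,\A),C_0(U))$. This is
additive in $E$, and the cap product is
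\[
[U]\cap\eta:=\kk{\eta}\otimes_{C_0(U)}[U]\in K_d(U,\A),
\qquad \eta\in K^0(U,\A).
\]
By Morita invariance, a trivialization of $\A$ identifies these groups and
products with the untwisted ones. We use the following facts, see
\cite[Chapters 9--11]{HR} and \cite[\S\S 17--19]{Bl}.

\begin{enumerate}
\item[(K1)] $K_*$ is covariant for proper maps along which the twist is pulled
back, and it is invariant under proper homotopies. For $H\subseteq Y$ closed,
there is a natural exact sequence
\[
\cdots\to K_*(H,\A)\to K_*(Y,\A)\to K_*(Y\setminus H,\A)
\xrightarrow{\partial}K_{*-1}(H,\A)\to\cdots .
\]
\item[(K2)] If $U'\subseteq U$ is open, then $[U]|_{U'}=[U']$. Hence
$([U]\cap\eta)|_{U'}=[U']\cap\eta|_{U'}$.
\item[(K3)] For $\{0\}\times Y\subseteq[0,1)\times Y$, the mapping $\partial$
is an isomorphism. Up to sign, its inverse is the exterior product with the
Dirac class of $(0,1)$. Dirac classes are multiplicative, so
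$\partial([(0,1)\times U]\cap\pr^*\eta)=\pm[U]\cap\eta$. In particular,
$K_*(\R^q)$ is freely generated by $[\R^q]$.
\item[(K4)] (Bott periodicity.) The compactly supported group $K^0_c(\R^p)$
vanishes for odd $p$. For even $p$, pairing with $[\R^p]$ is an isomorphism
$K^0_c(\R^p)\to\Z$.
\end{enumerate}

Let $V$ be a spin$^c$-vector bundle of even rank over a closed
spin$^c$-manifold $M$. Let $\pi:M^V:=S(V\oplus\R)\to M$ be the sphere bundle
and $Q_V\to M^V$ the fiberwise Bott bundle. The index computation on a sphere
that underlies the definition of the Baum-Douglas assembly mapping
\cite[Sections 3 and 6]{BHS} is the untwisted identity
\begin{enumerate}
\item[(K5)] $\pi_*([M^V]\cap[Q_V])=[M]$.
\end{enumerate}

\subsection{Extension over a handle}

\begin{deef}
A manifold $U$ without boundary is obtained from an open subset $U'$ by
\emph{adding a handle} if $U=U'\cup B$ for a chart $B\cong\R^p\times\R^q$ in
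which
\[
U'\cap B=\{(v,w):|v|>1\}.
\]
\end{deef}

The set $H:=U\setminus U'=D^p\times\R^q$ is then closed in $U$.

\begin{lem}
\label{handle}
Let $U$ be a $d$-dimensional spin$^c$-manifold with an Azumaya bundle $\A$,
obtained from $U'$ by adding a handle. Suppose that $x\in K_d(U,\A)$ and
$\eta'\in K^0(U',\A)$ satisfy $x|_{U'}=[U']\cap\eta'$. Then $\eta'$ extends to
a class $\eta\in K^0(U,\A)$ with $x=[U]\cap\eta$.
\end{lem}

\begin{proof}
Trivialize $\A$ over $B$. We first find some extension, and then correct it.

\emph{Step 1: $\eta'$ extends.} For $p=0$ the set $U'\cap B$ is empty, so let
$p>0$. By (K3), $x|_B=c[B]$ for an integer $c$. On
$U'\cap B\cong\R^{q+1}\times S^{p-1}$, the class $\eta'-c$ is the pullback of
some $\zeta\in K^0(S^{p-1})$, and its cap product with the Dirac class
vanishes by (K2). Thus $[S^{p-1}]\cap\zeta=0$ by (K3). Restricting this
identity to small balls shows that $\zeta$ has rank zero, so $\zeta$ comes
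from $K^0_c(\R^{p-1})$. Mapping the identity to a point shows that $\zeta$ has
index zero. By (K4), $\zeta=0$.

Write $\eta'=[E]-[\A^m]$. We have shown that $E|_{U'\cap B}=\C^n\otimes F$
with $F$ stably trivial. After increasing $m$, the bundle $F$ is trivial, and
$E$ can be glued to a trivial module on $B$. This gives an extension $\eta_0$
of $\eta'$.

\emph{Step 2: the correction.} The difference $x-[U]\cap\eta_0$ vanishes on
$U'$, so it comes from $K_d(H,\A)\cong K_d(\R^q)$ by (K1). If $p$ is odd, this
group is zero and we are done. If $p$ is even, the difference is a multiple of
$i_*[\R^q]$, where $i:\R^q\to U$ is the proper map $w\mapsto(0,w)$. It
suffices to find $\beta\in K^0(U,\A)$ with
\[
\beta|_{U'}=0\quad\mbox{and}\quad[U]\cap\beta=\pm i_*[\R^q].
\]

Represent a generator $b$ of $K^0_c(\R^p)$ by a bundle map $\sigma:F^+\to F^-$
that is unitary for $|v|\geq1$. Adding a trivial summand, we may take
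$F^-=\C^{nm}$ for some $m$. Then $E^-:=\A^m$ equals $\C^n\otimes F^-$ over
$B$. Define $E^+$ by gluing $\C^n\otimes F^+$ on $B$ to $E^-|_{U'}$ along
$1\otimes\sigma$. The map $1\otimes\sigma$ extends to a module map
$\tau:E^+\to E^-$ that is unitary over $U'$. Hence $\beta:=[E^+]-[E^-]$
vanishes on $U'$.

Put $E:=E^+\oplus E^-$. Since $C_0(U,\A)$ acts on $C_0(U,E)$ by compact
operators, $\kk{\beta}$ is represented by this graded module with the operator
$G:=\tau+\tau^*$. Note that $G$ commutes with $\A$ and that $G^2-1$ vanishes
outside $H$. We apply two homotopies, as is usual for Thom classes. The first
is given by the $C_0$-sections of $E$ over the open subset
$(U\times[0,1))\cup(B\times\{1\})$ of $U\times[0,1]$. This subset contains
$H\times[0,1]$, so we get a Kasparov module, and we may replace $C_0(U,E)$ by
$C_0(B,E)$. In the second, $a\in C_0(U,\A)$ acts on $C_0(B,E)$ by the matrix
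function $a(tv,w)$, for $0\leq t\leq1$. This action commutes with $G$, and
$a(tv,w)(G^2-1)$ vanishes at infinity on $B\times[0,1]$ because $H$ is closed
in $U$. At $t=0$ we find that $\kk{\beta}$ is the composition
\[
C_0(U,\A)\xrightarrow{i^*}C_0(\R^q,M_n(\C))\sim C_0(\R^q)
\xrightarrow{b\otimes1}C_0(B)\hookrightarrow C_0(U),
\]
where $\sim$ is the standard Morita equivalence. Since
$[U]|_B=\pm[\R^p]\times[\R^q]$, it follows from (K4) that
$[U]\cap\beta=\pm\langle b,[\R^p]\rangle\, i_*[\R^q]=\pm i_*[\R^q]$.
\end{proof}

\begin{prop}
\label{extension}
Let $W$ be a compact $d$-dimensional spin$^c$-manifold with an Azumaya bundle
$\A$.
\begin{enumerate}
\item If $W$ is closed, every class in $K_d(W,\A)$ has the form $[W]\cap\eta$
with $\eta\in K^0(W,\A)$.
\item A class $\xi\in K^0(\partial W,\A)$ extends to $W$ if and only if
$[\partial W]\cap\xi$ maps to zero in $K_{d-1}(W,\A)$.
\end{enumerate}
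\end{prop}

\begin{proof}
By Morse theory, $W$ is built from a collar $[0,1]\times\partial W$ by
successively attaching finitely many handles $D^p\times D^q$ on its inner side
\cite[Chapter VII]{Kos}. The interiors of the stages form a chain
\[
(0,1)\times\partial W=U_0\subseteq U_1\subseteq\cdots\subseteq U_r=W^\circ .
\]
Each term is obtained from the previous one by adding a handle: the chart
consists of $D^p\times(D^q)^\circ$ and an open collar of the attaching region.
If $W$ is closed, then $U_0$ is empty, and (1) follows by applying Lemma
\ref{handle} repeatedly.

For (2), identify $\A$ on the collar with a pullback from $\partial W$. By
naturality, $\partial:K_d(W^\circ,\A)\to K_{d-1}(\partial W,\A)$ is
restriction to $U_0$ followed by the isomorphism of (K3). By exactness,
$[\partial W]\cap\xi$ therefore vanishes in $W$ if and only if there is an
$x\in K_d(W^\circ,\A)$ with
\[
x|_{U_0}=[U_0]\cap\pr^*\xi .
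\]
If $\eta$ extends $\xi$, take $x=[W^\circ]\cap\eta$. Conversely, given $x$,
repeated use of Lemma \ref{handle} extends $\pr^*\xi$ from $U_0$ to $W^\circ$.
Removing the outer half of the collar leaves a copy of $W$ on which $\xi$ has
been extended.
\end{proof}

\section{Projective $K$-homology}
\label{seccycles}

\subsection{Projective cycles}

Fix a principal $PU(n)$-bundle $P\to X$ over a compact space and set
$\A=\A(P)$. We recall the definitions of \cite{DG}, in the language of Azumaya
bundles. The compact operators on a separable infinite-dimensional Hilbert
space are denoted by $\Ko$.

\begin{deef}
A \emph{projective cycle} $(R,E,\phi)$ over $P$ consists of a smooth principal
$PU(k)$-bundle $R$ over a closed spin$^c$-manifold $M$, an $\A(R)$-module $E$
and a stable morphism $\phi:R\to P$. The latter is a continuous map $f:M\to X$
together with an isomorphism $\A(R)\otimes\Ko\cong f^*\A\otimes\Ko$.
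\end{deef}

An isomorphism of cycles may stabilize $\A(R)$ and $E$ to
$\A(R)\otimes\End(F)$ and $E\otimes F$, for a vector bundle $F$. The group
$K^{proj}_*(P)$ consists of the isomorphism classes of cycles modulo disjoint
union/direct sum, bordism and vector bundle modification. The last relation
pulls a cycle back to $M^V$ and tensors the module with $Q_V$. Addition is
disjoint union, the inverse reverses the spin$^c$-structure, and the grading
is the parity of $\dim M$.

A map $f:M\to X$ and an $f^*\A$-module $E$ define a cycle with $R=f^*P$ and
the tautological $\phi$. We call such a cycle \emph{strict} and denote it by
$(M,E,f)$. Two smooth structures on $f^*P$ differ by a bundle automorphism
homotopic to the identity, so they give the same class. The following
normalization is also made in \cite{DG}.

\begin{lem}
\label{strict}
Every class in $K^{proj}_*(P)$ is represented by a strict cycle.
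\end{lem}

\begin{proof}
Given $(R,E,\phi)$, put $\B=\A(R)$ and $\A'=f^*\A$. The isomorphism
$\B\otimes\Ko\cong\A'\otimes\Ko$ induces a bundle $S$ of $\A'$-$\B$ Morita
equivalence bimodules, of rank $nk$, which we take to be smooth. The
isomorphism is determined by $S$ up to homotopy, because automorphisms of
$\B\otimes\Ko$ are classified up to homotopy by their associated line bundles
\cite[Section 2]{AS}. From $\End(S)=\A'\otimes\B^{op}$ and
$\End(\B)=\B\otimes\B^{op}$ we obtain
\[
\B\otimes\End(S)\cong\A'\otimes\End(\B).
\]
This isomorphism also induces $S$. Indeed, writing fiberwise $\B=\End(L)$,
$\A'=\End(L')$ and $S=L'\otimes L^*$, it is conjugation by the canonical flip
$L\otimes S\cong L'\otimes\B$. After a homotopy of $\phi$, which is a bordism,
the cycle is thus isomorphic to $(M,S\otimes_\B E,f)$.
\end{proof}

For $\xi=[E]-[F]\in K^0(M,f^*\A)$ we set $[M,\xi,f]:=[M,E,f]-[M,F,f]$. By the
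direct sum relation, this is well defined and additive in $\xi$. By the
bordism relation, it vanishes if $f$ and $\xi$ extend to a compact
spin$^c$-manifold with boundary $M$.

\subsection{The assembly mapping}

The assembly mapping $\mu:K^{proj}_*(P)\to K^{an}_*(P):=K_*(X,\A)$ is given by
\[
\mu[M,E,f]=f_*([M]\cap[E]).
\]
For a general cycle, $E$ is first turned into an $f^*\A$-module by the Morita
equivalence that $\phi$ induces. The formula is additive in $E$, and it
respects bordism by Proposition \ref{extension}(2). It respects modification
because the Kasparov product of $\kk{E}$ with (K5) reads
\begin{equation}
\label{modification}
\pi_*\big([M^V]\cap[\pi^*E\otimes Q_V]\big)=[M]\cap[E].
\end{equation}
Both groups are covariant for maps of principal $PU(n)$-bundles, and $\mu$ is
natural.

\begin{thm}[Deeley-Goffeng]
\label{main}
For every principal $PU(n)$-bundle $P$ over a finite $CW$-complex $X$, the
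mapping $\mu:K^{proj}_*(P)\to K^{an}_*(P)$ is an isomorphism.
\end{thm}

The proof uses two lemmas. The first passes from $X$ to a manifold, and the
second supplies the null bordism.

\begin{lem}
\label{retract}
For every large enough $d$, there are a closed $d$-dimensional
spin$^c$-manifold $N$ and maps $X\xrightarrow{j}N\xrightarrow{r}X$ with
$rj=\id_X$.
\end{lem}

\begin{proof}
For large $d$, the finite complex $X$ is a retract of an open set
$O\subseteq\R^d$ \cite[Corollary A.10]{Hatcher}. Choose
$\chi\in C_c^\infty(O)$ equal to $1$ on $X$, and a regular value $c\in(0,1)$
of $\chi$. Then $N:=\{(u,t)\in O\times\R:t^2=\chi(u)-c\}$ is a compact regular
level set in $\R^{d+1}$, hence spin$^c$. Let $j(u)=(u,\sqrt{1-c})$, and let
$r$ be the projection to $O$ followed by the retraction.
\end{proof}

\begin{lem}
\label{tube}
Let $P$ be a principal $PU(n)$-bundle over a closed spin$^c$-manifold $N$. If
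$\mu[M,E,f]=0$, then $[M,E,f]=0$.
\end{lem}

\begin{proof}
We may assume that all components of $M$ have dimensions of the same parity.
Since a homotopy gives a bordism, we may also assume that $f$ is smooth.

\emph{Step 1: the manifold.} Let $\nu$ be the north pole of a sphere $S^l$,
and choose an embedding $e$ of $M$ into the equator $S^{l-1}$. We choose the
parity of $l$ so that the normal bundle $V$ of $(f,e):M\to N\times S^{l-1}$
has even rank on each component. The normal bundle in $Z:=N\times S^l$ is
$V\oplus\R\nu$. Give $Z$ the product of a metric on $N$ with the round metric,
and take $\epsilon<\pi/4$ so small that the normal exponential map embeds the
closed disc bundle of radius $2\epsilon$. Let $T$ be the closed tube of radius
$\epsilon$, with projection $\pi:T\to M$, and put
\[
W:=Z\setminus T^\circ .
\]
By the two-out-of-three principle, $V$ has a spin$^c$-structure for which
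$M^V=\partial T=-\partial W$ as spin$^c$-manifolds. Let $s_\pm:M\to M^V$ be
the sections in the directions $\pm\nu$. The maps
\[
h_t(y):=\big(f(y),\,\cos(t)\,e(y)+\sin(t)\,\nu\big),
\qquad\epsilon\leq t\leq\pi/2,
\]
take values in $W$, since $h_t(y)$ has distance $t$ from $N\times S^{l-1}$.
They join $h_\epsilon=s_+$ to $h_{\pi/2}=\iota f$, where $\iota:N\to W$ is the
inclusion of $N\times\{\nu\}$.

Define $\rho:Z\to N$ to be $\pr_N$ outside the tube of radius $2\epsilon$, and
inside it by
\[
\rho(\exp v):=\pr_N\exp\big(\lambda(|v|)v\big).
\]
Here $\lambda:[0,2\epsilon]\to[0,1]$ is continuous, vanishes on
$[0,\epsilon]$, and has $\lambda(2\epsilon)=1$. Then $\rho|_T=f\pi$ and
$\rho\iota=\id_N$. Also $\rho h_t=f$ for all $t$, because $\pr_N$ is constant
along the normal geodesics in the direction $\nu$. We equip $Z$ with the twist
$\rho^*\A$, which every $h_t$ pulls back to $f^*\A$.

\emph{Step 2: the coefficients.} In $K^0(M^V,\pi^*f^*\A)$, set
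\[
\zeta:=[\pi^*E\otimes Q_V]\quad\mbox{and}\quad\xi:=\zeta-\pi^*s_-^*\zeta .
\]
The class $\pi^*s_-^*\zeta$ extends over $T$. So the modification relation,
together with \eqref{modification} and bordism invariance, gives
\begin{equation}
\label{xi}
[M^V,\xi,f\pi]=[M,E,f]\quad\mbox{and}\quad
\pi_*([M^V]\cap\xi)=[M]\cap[E].
\end{equation}
The complement of $s_+(M)$ in $M^V$ deformation retracts fiberwise onto
$s_-(M)$, and $s_-^*\xi=0$. Hence $\xi$ vanishes on this complement. By (K2)
and (K1), $[M^V]\cap\xi=(s_+)_*u$ for some $u\in K_*(M,f^*\A)$. Applying
$\pi_*$ and using \eqref{xi} shows that $u=[M]\cap[E]$. The image of
$[M^V]\cap\xi$ in $K_*(W,\rho^*\A)$ is therefore
\[
(h_\epsilon)_*u=(h_{\pi/2})_*u=\iota_*f_*u=\iota_*\mu[M,E,f]=0 .
\]
By Proposition \ref{extension}(2), $\xi$ extends to $W$. As $\rho$ extends
$f\pi$, we conclude from \eqref{xi} that $[M,E,f]=[M^V,\xi,f\pi]=0$.
\end{proof}

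\begin{proof}[Proof of Theorem \ref{main}]
Fix a degree in $\Z/2\Z$, choose $N$ as in Lemma \ref{retract} with $d$ of
that parity, and equip it with $r^*P$. Note that $j^*r^*P=P$.

If $x\in K^{an}_d(P)$, then $j_*x=[N]\cap\eta$ for some $\eta$, by Proposition
\ref{extension}(1). Hence $x=r_*j_*x=\mu[N,\eta,r]$, and $\mu$ is surjective.

If $z\in K^{proj}_d(P)$ and $\mu(z)=0$, then $\mu(j_*z)=0$. Lemmas
\ref{strict} and \ref{tube} give $j_*z=0$. Hence $z=r_*j_*z=0$, and $\mu$ is
injective.
\end{proof}

\begin{remark}
Read with $n=1$ and strict cycles only, the argument also proves the
Baum-Douglas isomorphism for finite $CW$-complexes. The finite rank of $\A$ is
used in Lemma \ref{handle}, where the modules $\A^m$ provide the room to
stabilize and to insert a Bott class. On a connected manifold with a
non-torsion twist there are no non-zero modules of finite rank. As in
\cite{DG}, the method does not apply to such twists.
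\end{remark}

\end{document}
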